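\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\id{\operatorname{id}}
\newcommand\osc{\operatorname{osc}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title{Sharp stability theorems for symplectic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Moser stability theorem of Bande, Ghiggini and Kotschick to
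families of symplectic pairs with varying foliations. For fixed foliations we
show that constancy of the basic cohomology classes guarantees stability if
and only if both second basic cohomology groups are Hausdorff, and that this
fails for certain real analytic foliations of tori, in all ranks. In dimension
four we prove that an exact basic two-form vanishes wherever the foliation is
not Riemannian. This leads to geometric stability criteria, and characterizes
the foliations for which two total volumes are the only obstructions.
\end{abstract}

\maketitle

\section{Introduction}

Two closed two-forms $\omega$ and $\eta$ of constant rank form a symplectic
pair if their kernel foliations $\GG=\Ker(\omega)$ and $\FF=\Ker(\eta)$ are
complementary, see~\cite{BK}. We call a smooth family $(\omega_t,\eta_t)$,
$t\in[0,1]$, on a closed manifold \emph{trivial} if there is a smooth isotopy
$\varphi_t$ with $\varphi_t^*\omega_t=\omega_0$ and
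$\varphi_t^*\eta_t=\eta_0$. By Moser's theorem~\cite{Moser}, a family of
symplectic forms is trivial exactly when its de Rham class is constant. The
analogue for pairs is due to Bande, Ghiggini and
Kotschick~\cite[Theorem~1]{BGK}. It states that a family with fixed foliations
is trivial exactly when the basic classes $[\omega_t]\in H^2_b(\GG)$ and
$[\eta_t]\in H^2_b(\FF)$ are constant. A similar statement for presymplectic
forms appears in~\cite{HW}. In this paper we remove the hypothesis on the
foliations, find the exact range in which the cohomological criterion is
valid, and give geometric criteria in dimension four.

The first step is a short adaptation of the argument of~\cite{BGK}.
Theorem~\ref{t:moving} says that an arbitrary family is trivial if and only if
$\dot\omega_t$ and $\dot\eta_t$ have primitives which vanish on the respective
moving foliations and depend smoothly on $t$. Forms vanishing on the kernel
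foliation also govern the deformations of presymplectic forms studied by
Sch\"atz and Zambon~\cite{SZ}. For the Moser argument for foliations alone,
see~\cite{CM,Erm}.

The smooth dependence on $t$ is a real condition. In~\cite{BGK} it is taken to
follow from constancy of the basic classes. If it is understood as part of the
hypothesis, then the theorem of~\cite{BGK} is correct, and is a special case
of Theorem~\ref{t:moving}. With the usual meaning of constancy, we prove in
Theorem~\ref{t:fixed} that the criterion holds for a given pair of foliations
\emph{if and only if} $H^2_b(\FF)$ and $H^2_b(\GG)$ are Hausdorff. Without
this condition the members of the family are still isotopic to each other, but
the isotopies need not fit together.

Theorem~\ref{t:counter} shows that this failure occurs, for real analytic
foliations on $\T^4$ and on tori with pairs of any other ranks. In these
examples there is not even a trivialization by a continuous family of
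homeomorphisms. Smooth families of exact forms without continuous primitives
were found in leafwise cohomology by Bertelson~\cite{Ber}, for linear
foliations of Liouville slope. Linear foliations have finite-dimensional basic
cohomology, so they cannot serve here. We use the method of Anosov and
Katok~\cite{AK} instead.

In Section~\ref{s:four} we turn to four-manifolds. An example of Ghys, used
in~\cite{BGK}, shows that there can be infinitely many obstructions to
stability. We show that this is part of a general rigidity phenomenon: along a
trivial family with fixed foliations, $\omega_t$ can change only on the open
set where $\GG$ is Riemannian. Conversely, for a deformation with compact
support in that set, the volumes of its components are the only obstructions
(Theorem~\ref{t:four}). Our counterexample shows that compactness of the
support cannot be dropped. Finally, stability is decided by two total volumes,
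as in Moser's theorem for volume forms, if and only if each foliation is
Riemannian or has no non-constant first integral (Theorem~\ref{t:volume}).

\section{Preliminaries on basic cohomology}

Throughout, $M$ is closed and connected, both forms of a pair have positive
rank, and isotopies start at the identity. We write $\|\cdot\|_k$ for $C^k$
norms, increasing with $k$.

For a foliation $\GG$ let $I^1(\GG)$ be the space of one-forms vanishing on
$T\GG$. A form $\alpha$ is basic if $i_Y\alpha=0$ and $i_Yd\alpha=0$ for all
$Y\in T\GG$. Thus an element of $I^1(\GG)$ with basic differential is itself
basic. With the $C^\infty$ topology the basic forms are a complex
$\Omega^*_b(\GG)$ of Fr\'echet spaces, whose cohomology is $H^*_b(\GG)$. The
group $H^2_b(\GG)$ is Hausdorff if and only if $d\Omega^1_b(\GG)$ is closed in
$\Omega^2(M)$.

\begin{example}\label{ex:Riem}
By the open mapping theorem, $H^2_b(\GG)$ is Hausdorff whenever it is
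finite-dimensional. This happens if $\GG$ has a dense leaf, since a basic form
is then determined by its value at one point. It also happens if $\GG$ is
Riemannian, by a theorem of El~Kacimi-Alaoui, Sergiescu and Hector~\cite{ESH}.
We shall also use that the top basic cohomology of a transversely oriented
Riemannian foliation on a closed connected manifold has dimension at most
one~\cite{ESH}.
\end{example}

The next lemma is an instance of Grothendieck's lifting theorem for
vector-valued smooth functions, cf.~\cite[Proposition~43.9]{Tr}. We include a
direct proof.

\begin{lemma}\label{l:lift}
Let $B\subset d\Omega^1_b(\GG)$ be a linear subspace which is closed in
$\Omega^2(M)$. For every smooth family $\sigma_t\in B$, $t\in[0,1]$, there is
a smooth family $\alpha_t\in\Omega^1_b(\GG)$ with $d\alpha_t=\sigma_t$.
\end{lemma}
\begin{proof}
Apply the open mapping theorem to
$d\colon\{\alpha\in\Omega^1_b(\GG)\mid d\alpha\in B\}\to B$. For each $k$ we
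get $l(k)$ and $C_k$ such that every $\sigma\in B$ has a basic primitive with
$\|\alpha\|_k\le C_k\|\sigma\|_{l(k)}$.

Expand $\sigma_t=\sum_j T_j(2t-1)\,b_j$ in Chebyshev polynomials. The $b_j$
are the Fourier coefficients of the smooth even function
$s\mapsto\sigma_{(1+\cos s)/2}$. They therefore lie in $B$ and decay faster
than any power of $j$ in every norm. If $k(j)\to\infty$ slowly enough, we can
choose basic primitives $a_j$ of $b_j$ with $\|a_j\|_{k(j)}\le j^{-k(j)}$ for
all large $j$. Each derivative of $T_j$ is bounded on $[-1,1]$ by a polynomial
in $j$, so $\alpha_t=\sum_jT_j(2t-1)\,a_j$ is a smooth family.
\end{proof}

We fix smooth functions $\rho_n\colon[0,1]\to[0,1]$, $n\ge1$, with support in
$(2^{-n},2^{1-n})$, and points $t_n$ with $\rho_n(t_n)=1$.

\section{Moser's theorem with varying and with fixed foliations}

We begin with families on which no restriction is imposed.

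\begin{theorem}\label{t:moving}
Let $(\omega_t,\eta_t)$ be a smooth family of symplectic pairs on $M$, with
$\GG_t=\Ker(\omega_t)$ and $\FF_t=\Ker(\eta_t)$. The following are equivalent:
\begin{itemize}
\item[(i)] The family is trivial.
\item[(ii)] Each of the families $\omega_t$ and $\eta_t$ is trivialized by an
isotopy of its own.
\item[(iii)] There are smooth families $\alpha_t\in I^1(\GG_t)$ and
$\beta_t\in I^1(\FF_t)$ with $d\alpha_t=\dot\omega_t$ and
$d\beta_t=\dot\eta_t$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). The isotopy generated by $X_t$ trivializes
$\omega_t$ if and only if $\dot\omega_t+di_{X_t}\omega_t=0$. Since
$i_{X_t}\omega_t\in I^1(\GG_t)$, and likewise for $\eta_t$, (ii) implies
(iii). Given (iii), there are unique vector fields $Y_t$ tangent to $\FF_t$
and $Y'_t$ tangent to $\GG_t$ with $i_{Y_t}\omega_t=-\alpha_t$ and
$i_{Y'_t}\eta_t=-\beta_t$. They are smooth in $t$. Their sum $X_t$ satisfies
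$i_{X_t}\omega_t=-\alpha_t$ and $i_{X_t}\eta_t=-\beta_t$, so its flow
trivializes both forms.
\end{proof}

It is not enough to have primitives for each $t$ separately, even if the
family is polynomial in $t$.

\begin{example}
The mapping torus $N$ of a hyperbolic automorphism of $\T^2$ with positive
eigenvalues has a coframe $e_1,e_2,e_3$ with $de_1=e_3\wedge e_1$,
$de_2=-e_3\wedge e_2$ and $e_3$ pulled back from the circle. On $N\times S^1$,
with $e_4$ the angular form of $S^1$, put
$$
\omega=e_1\wedge e_2\ ,\qquad \eta_t=e_3\wedge(e_4+t^2e_1)\ .
$$
Then $\dot\eta_0=0$, and for $t>0$ the form
$\frac2t(e_4+t^2e_1)\in I^1(\FF_t)$ is a primitive of $\dot\eta_t$. However,
the leaves of $\FF_0$ are compact, while for $t>0$ the leaves of $\FF_t$ are
dense in three-tori.
\end{example}

For fixed foliations we can say exactly what pointwise exactness gives.

\begin{theorem}\label{t:fixed}
Let $(\omega,\eta)$ be a symplectic pair on $M$ with foliations $\GG$ and
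$\FF$. Consider smooth families $(\omega_t,\eta_t)$ which start at
$(\omega,\eta)$ and have these foliations for all $t$.
\begin{itemize}
\item[(a)] The classes $[\omega_t]\in H^2_b(\GG)$ and $[\eta_t]\in H^2_b(\FF)$
are constant if and only if each member of the family is isotopic to
$(\omega,\eta)$ by an isotopy preserving $\FF$ and $\GG$. In particular they
are constant for trivial families.
\item[(b)] All families with constant basic classes are trivial if and only if
$H^2_b(\FF)$ and $H^2_b(\GG)$ are Hausdorff.
\end{itemize}
\end{theorem}
\begin{proof}
If a family with fixed foliations is trivial, then the primitives in
Theorem~\ref{t:moving} are basic, and
\begin{equation}\label{eq:int}
\omega_t-\omega_0=d\int_0^t\alpha_s\,ds\ ,\qquad
\eta_t-\eta_0=d\int_0^t\beta_s\,ds\ .
\end{equation}
Applied to the pullbacks of one pair by an isotopy preserving the foliations,
this shows that such an isotopy does not change the basic classes. Conversely,
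let the classes be constant. Subdivide $[0,t]$ so finely that the straight
segments between consecutive members of the family consist of symplectic pairs
with foliations $\GG$ and $\FF$. Along each segment the derivatives are
constant and have basic primitives, so the segment is trivial by
Theorem~\ref{t:moving}. Concatenating the isotopies proves (a).

If both groups are Hausdorff and the classes are constant, apply
Lemma~\ref{l:lift} to $\omega_t-\omega$ and $\eta_t-\eta$ and differentiate in
$t$. Theorem~\ref{t:moving} then shows that the family is trivial.

Now suppose that, say, $d\Omega^1_b(\GG)$ is not closed. Then it is not
complete, so the inverse of the continuous bijection
$\Omega^1_b(\GG)/\Ker(d)\to d\Omega^1_b(\GG)$ is discontinuous. Hence there is
a $k$ such that every neighbourhood of zero in $d\Omega^1_b(\GG)$ contains a
form all of whose basic primitives have $\|\alpha\|_k\ge1$. Choose such forms
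$\sigma_n$ with $\|\rho_n\|_n\|\sigma_n\|_n\le 2^{-n}c$. For small $c>0$,
$$
\omega_t=\omega+\sum_n\rho_n(t)\sigma_n\ ,\qquad\eta_t=\eta
$$
is a smooth family of symplectic pairs with the given foliations. Its basic
classes are constant, because at most one summand is non-zero for each $t$. If
it were trivial, then~\eqref{eq:int} would give basic primitives of
$\sigma_n=\omega_{t_n}-\omega$ with $C^k$ norm $O(t_n)$. This contradicts the
choice of $\sigma_n$.
\end{proof}

\section{Failure of stability for analytic foliations}

In this section we show that the Hausdorff condition is not automatic. Let
$\T=\R/\Z$ and $R_a(x,y)=(x+a,y)$ on $\T^2$. Fix disjoint compact intervals
$J_n\subset(0,\frac14)$ with interior points $u_n<v_n$. Fix smooth functions
$\chi_n$ with compact support in the interior of $J_n$, equal to $1$ near
$u_n$ and to $0$ near $v_n$. Put $A_n=\T\times J_n$. We write $\osc$ for the
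difference between the maximum and the minimum of a function.

\begin{lemma}\label{l:AK}
There exist a real analytic area-preserving diffeomorphism $\phi$ of $\T^2$
isotopic to the identity, an irrational number $a$, numbers $\eps_n>0$, and
smooth area-preserving maps $E_n\colon A_n\to\T^2$, homotopic to the inclusion
and injective on the interior, with the following properties.
\begin{enumerate}
\item $\phi\circ E_n=E_n\circ R_a$.
\item The closed intervals of radius $3\eps_n$ around $u_n$ and $v_n$ lie in
the interior of $J_n$, and $\chi_n$ is constant on each of them.
\item The forms $\alpha_n=(E_n)_*(4\eps_n\chi_n(y)\,dx)$, extended by zero,
satisfy $\|\rho_n\|_n\|d\alpha_n\|_n\le2^{-n}$.
\item Write the first component of a lift of $E_n$ as $x+e_n(x,y)$. Then for
$w\in\{u_n,v_n\}$
$$
\osc e_n(\cdot,w)\ \ge\ 1+\osc e_n(\cdot,w\pm2\eps_n)\ .
$$
\end{enumerate}
\end{lemma}
\begin{proof}
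We construct rational numbers $a_n$ with denominators $m_n$, and
area-preserving maps $H_n=h_1\circ\dots\circ h_n$ whose lifts extend to
biholomorphisms of $\mathbb C^2$. All estimates refer to these lifts. Start
with $a_1=0$ and $H_0=\id$, and put $K_n=\T\times\supp\chi_n'$.

Suppose $H_{n-1}$ and $a_n$ are given, and let $D=\sup_{\R^2}|H_{n-1}-\id|$.
The derivatives of the inverse of an area-preserving map are polynomials in
the derivatives of the map. Hence there is a constant $C_n$ such that
$\|E_*(\chi_n'\,dx\wedge dy)\|_n\le C_n$ for every area-preserving embedding
$E$ of the interior of $A_n$ with $\|E-H_{n-1}\|_n\le1$ on $K_n$. Put
$h_n=S_2\circ S_1$, where
\begin{gather*}
S_1(x,y)=(x,\ y+\eps_n\sin2\pi m_nx)\ ,\qquad S_2(x,y)=(x+g(y),\ y)\ ,\\
g(y)=(4D+7)\bigl(\cos^{2k}\pi(y-u_n)+\cos^{2k}\pi(y-v_n)\bigr)\ .
\end{gather*}
First choose $\eps_n$ so small that (2) holds, that
$4\eps_nC_n\|\rho_n\|_n\le2^{-n}$, and that
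$\|H_{n-1}\circ S_1-H_{n-1}\|_n<2^{-n}$. As $k\to\infty$, the function $g$
tends to zero with all derivatives on the set of points at distance at least
$\eps_n$ from $\{u_n,v_n\}$. So for large $k$ we have $g\le1$ on that set, and
\begin{equation}\label{eq:conv}
\|H_n-H_{n-1}\|_n\le2^{-n}\quad\text{on }A_1\cup\dots\cup A_{n-1}\cup K_n\ .
\end{equation}

Put $\phi_0=\id$ and $\phi_n=H_nR_{a_{n+1}}H_n^{-1}$. Since $h_n$ commutes
with $R_{a_n}$, the map $\phi_n$ tends to $\phi_{n-1}$ locally uniformly on
$\mathbb C^2$ as $a_{n+1}\to a_n$. Choose a rational $a_{n+1}$ with
$0<a_{n+1}-a_n<2^{-n}/(m_1\cdots m_n)$ and with
$|\phi_n-\phi_{n-1}|\le2^{-n}$ on the ball of radius $n$ in $\mathbb C^2$.
This completes the induction.

The limit $a$ of the $a_n$ satisfies $0<a-a_n<2^{1-n}/m_n$ for all $n$, so it
is irrational. The limit $\phi$ of the $\phi_n$ is analytic, area-preserving
and homotopic to the identity. It is therefore a diffeomorphism isotopic to
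the identity. By~\eqref{eq:conv} the maps $H_j$ converge smoothly on $A_n$ to
an area-preserving map $E_n$. A local diffeomorphism which is a $C^1$ limit of
injective maps is injective, so $E_n$ is injective on the interior. Passing to
the limit in $\phi_jH_j=H_jR_{a_{j+1}}$ gives (1). By~\eqref{eq:conv} we have
$\|E_n-H_{n-1}\|_n\le1$ on $K_n$, which gives (3). Also $|E_n-H_n|\le1$ on
$A_n$, so that
$$
|e_n(x,y)-g(y+\eps_n\sin2\pi m_nx)|\le D+1\ .
$$
For $y=w$ the term involving $g$ takes values $\ge4D+7$ and $\le1$, so
$\osc e_n(\cdot,w)\ge2D+4$. For $y=w\pm2\eps_n$ it lies in $[0,1]$, so
$\osc e_n(\cdot,y)\le2D+3$. This proves (4).
\end{proof}

\begin{theorem}\label{t:counter}
For all $p,q\ge1$ there are a real analytic symplectic pair $(\omega,\eta)$ of
ranks $(2p,2q)$ on a manifold diffeomorphic to $\T^{2p+2q}$, and a smooth
family $(\omega_t,\eta)$ with $\omega_0=\omega$ and with fixed foliations,
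such that:
\begin{itemize}
\item[(a)] $[\omega_t]=[\omega]$ and $[\dot\omega_t]=0$ in $H^2_b(\GG)$ for
every $t$;
\item[(b)] for no $\delta>0$ is there a continuous family of homeomorphisms
$\varphi_t$, $t\in[0,\delta]$, with $\varphi_0=\id$, which preserve $\FF$ and
$\GG$ and send the measure $\omega^p\wedge\eta^q$ to
$\omega_t^p\wedge\eta^q$.
\end{itemize}
In particular the family is not trivial, and $H^2_b(\GG)$ is not Hausdorff.
\end{theorem}
\begin{proof}
Let $F=\T^2\times\T^{2p-2}$ with its standard symplectic form $\Omega$. Let
$\Phi$ be the product of $\phi$ and the translation by a vector $b$, chosen so
that the translation of $\T^{2p-1}$ by $(a,b)$ is minimal. By
Lemma~\ref{l:AK} the forms $\alpha_n$ are $\Phi$-invariant, and
$$
\Omega_t=\Omega+\sum_n\rho_n(t)\,d\alpha_n
$$
is a smooth family of $\Phi$-invariant symplectic forms. Let
$M=(F\times\R^{2q})/\Z^{2q}$ be the flat bundle over $\T^{2q}$ in which the
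first generator acts on $F$ by $\Phi$ and the others act trivially. It is
diffeomorphic to a torus. Let $\omega_t$ be induced by $\Omega_t$, and $\eta$
by the standard form on $\R^{2q}$. Then (a) is clear.

Suppose that $\varphi_t$ is a family as in (b), and lift it to
$F\times\R^{2q}$ starting at the identity. The lifts preserve both product
foliations, so they are product maps, and they commute with the deck
transformations. Their first factors $f_t\colon F\to F$ therefore commute with
$\Phi$. Moreover $f_t$ sends the measure $\Omega^p$ to a constant multiple of
$\Omega_t^p$, and the constant is $1$ because the total volumes agree. We
normalize these volumes to be $1$.

Fix a large $n$, and write $u,v,\eps$ for $u_n,v_n,\eps_n$. For
$t\in[2^{-n},t_n]$ put $k_t=f_t\circ(f_{2^{-n}})^{-1}$. This path starts at
the identity, commutes with $\Phi$, and sends $\Omega^p$ to $\Omega_t^p$. The
tori
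$$
C_y=E_n(\T\times\{y\})\times\T^{2p-2}\ ,\qquad y\in\operatorname{int}J_n\ ,
$$
are minimal sets of $\Phi$ and fill an open set. Hence $k_t(C_u)=C_{u(t)}$ and
$k_t(C_v)=C_{v(t)}$ with continuous functions $u(t)$ and $v(t)$, at least
until one of these has moved by $2\eps$. The region between $C_{u(t)}$ and
$C_{v(t)}$ has $\Omega_t$-volume $v(t)-u(t)+4\eps\rho_n(t)<\frac12$. So this
region, and not its complement, is the image of the region between $C_u$ and
$C_v$. It follows that
$$
v(t)-u(t)+4\eps\rho_n(t)=v-u\ .
$$
Since $\rho_n(t_n)=1$, there is a $t\le t_n$ with $k_t(C_w)=C_{w'}$, where
$w\in\{u,v\}$ and $w'=w\pm2\eps$.

In the coordinates given by $E_n$, the map $k_t\colon C_w\to C_{w'}$ commutes
with a minimal translation, so it is itself a translation. Thus along $C_w$
the first component of the displacement of a lift of $k_t$ equals
$e_n(x+c,w')-e_n(x,w)+c'$ for some constants $c,c'$. By Lemma~\ref{l:AK}(4)
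its oscillation is at least $1$. But $k_t$ tends uniformly to the identity as
$n\to\infty$, which is a contradiction. The last assertion follows from
Theorem~\ref{t:fixed}.
\end{proof}

\begin{remark}
Using the circle with its angular form in place of $\T^{2q}$ gives a family of
contact-symplectic pairs of type $(0,p)$ to which the same proof applies. Thus
the existence of smooth families of primitives must also be assumed in
Theorems~3 and~5 of~\cite{BGK}.
\end{remark}

\section{Moser's theorem in dimension four}\label{s:four}

From now on $(\omega,\eta)$ is a symplectic pair on a four-manifold $M$. By a
chart we mean a product $\Delta\times Q$ of a disc in a leaf of $\FF$ and a
disc in a leaf of $\GG$, on which both foliations are product foliations. The
words basic and saturated refer to $\GG$ unless stated otherwise. In a chart,
basic forms come from $\Delta$ and $\eta$ comes from $Q$. A vector field
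tangent to $\FF$ is \emph{projectable} if in each chart it comes from
$\Delta$. Its flow then preserves $\GG$ and $\eta$.

\begin{definition}
The \emph{Riemannian locus} $\RR(\GG)$ is the set of points at which some
smooth positive semi-definite symmetric two-tensor $g$ on $M$, satisfying
$i_Yg=0$ and $L_Yg=0$ for all vector fields $Y$ tangent to $\GG$, has rank
two.
\end{definition}

This set is open, saturated, and invariant under all diffeomorphisms
preserving $\GG$. Taking sums, we see that a single $g$ serves for any compact
subset. In particular $\RR(\GG)=M$ if and only if $\GG$ is Riemannian. A
compact leaf whose holonomy group is smoothly conjugate to a subgroup of
$O(2)$, for example a finite group, lies in $\RR(\GG)$. Indeed, it has a
neighbourhood which is a flat Euclidean disc bundle, and we can multiply the
Euclidean metric by a radial cut-off function.

\begin{lemma}\label{l:double}
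Let $\sigma$ be a basic two-form with compact support in $\RR(\GG)$, such that
$\int_V\sigma\wedge\eta=0$ for every component $V$ of $\RR(\GG)$. Then
$\sigma\in d\Omega^1_b(\GG)$.
\end{lemma}
\begin{proof}
We may assume that $\sigma$ is supported in a compact connected set
$C\subset V$. Choose $g$ of rank two on $C$. Its determinant with respect to
$\omega$ is a basic function. For a small regular value $\eps>0$ let
$D\subset V$ be the component of $\{\det g\ge\eps\}$ containing $C$ in its
interior. If $D=M$, the claim follows from Example~\ref{ex:Riem}, since
integration against $\eta$ is a non-zero functional on $H^2_b(\GG)$.

Otherwise, the $g$-gradient of $\det g$ along $\FF$ is projectable. Its flow
gives a collar $\partial D\times[0,\delta)$, with basic collar coordinate $r$,
on which $\GG$ and $\eta$ are independent of $r$. Using a cut-off function of
$r$ we can make $g$ a product near $\partial D$. The double of $D$ then
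carries a transversely oriented Riemannian foliation, preserved by the
reflection $\iota$, and a closed form extending $\eta$ which is positive on
the leaves. As before, Example~\ref{ex:Riem} shows that $\sigma$, extended by
zero, has a basic primitive $\beta$ on the double.

On $D$ the form $\beta'=\beta-\iota^*\beta$ is a basic primitive of $\sigma$.
It is closed near $\partial D$ and pulls back to zero on $\partial D$. So near
$\partial D$ it equals $df$ for the basic function
$f=\int_0^r\beta'(\partial_r)\,dr$. For a suitable cut-off function $\kappa$,
the form $\beta'-d(\kappa(r)f)$ extends by zero to $M$.
\end{proof}

The main point of this section is the following partial converse.

\begin{proposition}\label{p:rigid}
If $\alpha\in\Omega^1_b(\GG)$, then $d\alpha$ vanishes outside $\RR(\GG)$.
\end{proposition}

The proof studies the Liouville vector field of $\alpha$ and the codimension
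one foliation $\Ker(\alpha)$. We use two classical results. Sacksteder's
theorem~\cite{Sack} says that a compact exceptional minimal set of a smooth
codimension one foliation contains a leaf with non-trivial linear holonomy; it
involves only a neighbourhood of the minimal set. Sternberg's
theorem~\cite{St} says that a smooth contracting germ of a map or a flow
without resonances is smoothly linearizable.

\begin{proof}
Write $d\alpha=H\omega$, with $H$ basic. As we may replace $\alpha$ by
$-\alpha$, it is enough to prove that $D=\{H\ge c\}$ lies in $\RR=\RR(\GG)$
for arbitrarily small $c>0$.

\smallskip
\noindent\emph{Step 1: Normalization on the boundary.}
By Stokes's theorem, the integral of $\alpha\wedge\eta$ over a component of a
positive regular level of $H$ varies strictly monotonically with the level. So
we can take $c$ regular and such that this integral is non-zero for every
component $N$ of $\partial D$. We claim that, after adding the differential of
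a basic function to $\alpha$, its pullback to $\partial D$ has no zeros.

On $N$ the equation $\omega=dH\wedge\vartheta$ defines a nowhere zero basic,
hence closed, one-form $\vartheta$. We have $\alpha|_N=u\vartheta$ with $u$
basic. If the leaves in $N$ are dense, then $u$ is a non-zero constant.
Otherwise they are the fibers of a fibration $N\to S^1$, and $\alpha|_N$ comes
from a form on $S^1$ with non-zero integral. Then $\alpha|_N+df$ has no zeros
for some basic function $f$ on $N$. A leaf on which $u\ne0$ has trivial
holonomy in $M$, because the holonomy preserves the coframe $dH,\alpha$. The
Hamiltonian vector field of $H$ along $\FF$ is projectable, and its flow
permutes the leaves in $N$ transitively. So they all have trivial holonomy. By
Reeb stability $\GG$ is a fibration near $N$, and $f$ extends to a basic
function on $M$ supported near $N$. This proves the claim.

\smallskip
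\noindent\emph{Step 2: The Liouville flow.}
Define a projectable vector field $X$ near $D$ by $i_Xd\alpha=\alpha$, and
extend it to $M$ using a cut-off function of $H$. Let $\psi_s$ be its flow. On
$D$ we have $\alpha(X)=0$ and $L_X\alpha=\alpha$. By Step~1, $X$ is transverse
to $\partial D$. Let $\partial_+D$ be the part where it points outward.

Let $U\subset D$ be the set of points whose forward orbits leave $D$, and let
$\tau\colon U\to[0,\infty)$ be the time needed to reach $\partial_+D$. Then
$U$ is open in $D$ and saturated, and $\tau$ is smooth and basic, with
$X\tau=-1$. The compact set $Z=D\setminus U$ is forward invariant, while
$\psi_s$ multiplies its volume with respect to $d\alpha\wedge\eta$ by $e^s$.
So $Z$ has measure zero and $U$ is dense. The tensor $dH^2+\alpha^2$ has rank
two on $\partial D$, and $\RR$ is invariant under the flow. Hence
$U\subset\RR$.

On $U$ the basic form $\theta=e^\tau\alpha$ satisfies $i_X\theta=0$ and
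$L_X\theta=0$. Thus $i_Xd\theta=0$, and $\theta$ is closed. The volume form
$e^\tau d\alpha\wedge\eta$ is also invariant under the flow, so its integral
over $\{\tau\le T\}$ is at most $T\int_{\partial_+D}|\alpha\wedge\eta|$. For
each chart $\Delta\times Q$ we deduce that
\begin{equation}\label{eq:upper}
\int_{\Delta\cap\{\tau\le T\}}e^\tau\,|d\alpha|\ \le\ C_\Delta\,T
\qquad\text{for all }T>0\ .
\end{equation}

Let $S\subset Z$ be the zero set of $X$ in $D$. On $D\setminus S$ the form
$\alpha$ defines a cooriented codimension one foliation $\HH$, spanned by
$\GG$ and $X$ and transverse to $\partial D$. The set $U$ is a union of leaves
of $\HH$. We call a leaf closed if it is compact and without boundary.

\smallskip
\noindent\emph{Step 3: The foliation $\HH$ has finitely many closed leaves,
and all its other leaves have trivial holonomy.}
Any $m$ closed leaves cut $D$ into at least $m-b_1(D)$ pieces. Each piece
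meets $U$, and therefore contains a component of $\partial_+D$. This bounds
$m$. So the union $\Sigma_*$ of the closed leaves is compact.

Suppose that some holonomy map $h$ of a leaf $\Sigma$ of $\HH$ is a
topological contraction on one side. We show that $\Sigma$ is closed. Since
$\theta$ is closed, we have $\Sigma\subset Z$. Every holonomy map of $\HH$
preserves $\theta=e^\tau\alpha$ and multiplies $\alpha$ by a smooth positive
function. It therefore changes $\tau$ by a bounded amount on a compact arc.
Let $b>0$ be such a bound for $h$. Choose a compact interval $J\subset U$ in
the interior of a fundamental domain of $h$. The intervals $h^j(J)$ are
disjoint, converge to the fixed point, and have the same $\theta$-length. On
$h^j(J)$ we have $\tau\le\max_J\tau+jb$. With $\mu=b^{-1}\int_J|\theta|>0$ it
follows that
\begin{equation}\label{eq:lower}
\liminf_{T\to\infty}\ \frac1T\int_{\gamma\cap\{\tau\le T\}}|\theta|\ \ge\ \mu
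\end{equation}
for every transverse open arc $\gamma$ through the fixed point, however short.
By holonomy, \eqref{eq:lower} holds with the same $\mu$ for every transverse
open arc through an interior point of $\Sigma$.

Take finitely many disjoint compact embedded orbit segments of $X$ in
$\Sigma\cap\Delta\cap\operatorname{int}D$, of durations $s_i$. Thicken them to
disjoint flow boxes in $\Delta$, with entry arcs $\gamma_i$. In a flow box
$e^\tau d\alpha=ds\wedge\theta$, and $\tau$ decreases along the flow. So the
$i$-th box contributes at least $s_i\int_{\gamma_i\cap\{\tau\le T\}}|\theta|$
to the integral in~\eqref{eq:upper}. Comparing with~\eqref{eq:lower} we obtain
\begin{equation}\label{eq:time}
\sum_i s_i\le C_\Delta/\mu\ .
\end{equation}
By Stokes's theorem $X$ has no periodic orbits in a disc $\Delta\subset D$. If
$\Sigma$ accumulated on $S$, it would thus contain embedded orbit segments of
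arbitrarily long duration in one such disc, contradicting~\eqref{eq:time}.
Near any other point of $Z$, \eqref{eq:time} allows only finitely many plaques
of $\Sigma$. So $\Sigma$ is a compact submanifold. Along $\partial\Sigma$ the
field $X$ points inward, so $\eta$ has constant sign there. Since
$\int_{\partial\Sigma}\eta=0$, the boundary is empty, and $\Sigma$ is closed.

Finally, a non-trivial holonomy germ has fixed points, equal or arbitrarily
close to the base point, at which it or its inverse is a one-sided topological
contraction. These points lie in the compact set $\Sigma_*$, and hence so does
the base point. This finishes Step~3.

We record a consequence for $\GG$. Let $\Delta\subset D$ be a small
transversal through a point of $S$, disjoint from $\Sigma_*$.
\begin{itemize}
\item[$(*)$] If a holonomy map $h$ of $\GG$ sends $x\in\Delta\setminus S$ to a
point on the same $X$-orbit in $\Delta$, then $h$ is the identity near $x$.
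\end{itemize}
Indeed, the map induced by $h$ on the nearby orbits is a holonomy map of $\HH$
along a loop, so it is trivial. Thus $h(x')=\psi_{s(x')}(x')$ near $x$, and
$h^*\alpha=e^s\alpha$. As $\alpha$ is basic, $s=0$.

\smallskip
Now assume that $D\setminus\RR$ is not empty. It is a compact, saturated,
forward invariant subset of $Z$. Let $K$ be a minimal non-empty subset with
these three properties. Then $\psi_s(K)=K$ for all $s$, so $K$ avoids
$\partial D$. Also, either $K\cap S=\emptyset$ or $K\subset S$. We reach a
contradiction in both cases.

\smallskip
\noindent\emph{Step 4: The case $K\cap S=\emptyset$.}
Here $K$ is a nowhere dense compact minimal set of $\HH$. By Sacksteder's
theorem and Step~3 it is a closed leaf. Let $\xi$ be the one-form on $K$ which
vanishes on $\GG$ and has $\xi(X)=1$. It is closed and has no zeros, so it is
not exact. Along $K$ we have $d\alpha=\xi\wedge\alpha$. Hence the linear
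holonomy of $\HH$ along $K$ is non-trivial. By Sternberg's theorem there is a
transverse arc with coordinate $y\in(-\delta,\delta)$, meeting $\Sigma_*$ only
at $0$, on which some holonomy map is $f(y)=ry$ with $0<r<1$.

Let $h$ be a holonomy germ with $h'(0)=1$. For large $n$ the holonomy maps
$h_n=f^{-n}hf^n$ are defined on $(-\delta/2,\delta/2)$, and they converge
uniformly to the identity. Consider the side $y>0$. If it lies in $U$, then
$f$ and $h$ are translations in the coordinate $\int\theta$. So $h=h_n$ for
all $n$, and $h=\id$. If it does not lie in $U$, then by $f$-invariance some
component of its intersection with $U$ has both endpoints in $(0,\delta/2)$.
For large $n$ the map $h_n$ preserves this component and fixes its endpoints.
By Step~3 the fixed set of $h_n$ in $(0,\delta/2)$ is open, so again $h=\id$.
The same argument applies for $y<0$. Thus the derivative at $0$ is injective
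on the holonomy group. Every element of this group therefore commutes with
$f$, and so is linear.

It follows that near $K$ the foliation $\HH$ is defined by local submersions
$y_i$ which vanish on $K$ and have constant ratios. Write $\alpha=a_i\,dy_i$.
Then $F=a_iy_i$ and $\zeta=da_i/a_i$ are well defined near $K$ and basic, and
$dF\wedge\zeta=-d\alpha$ has no zeros. Since $F$ vanishes exactly on $K$, the
tensor $\kappa(F)(dF^2+\zeta^2)$ extends by zero to $M$ for a suitable cut-off
function $\kappa$. Thus $K\subset\RR$, a contradiction.

\smallskip
\noindent\emph{Step 5: The case $K\subset S$.}
Here $K$ is a minimal set of $\GG$. For $z\in K$ let $A$ be the linearization
at $z$ of $X$ on a transversal $\Delta$. Its trace is $1$. Its determinant is
continuous and constant on leaves, hence constant on $K$.

Suppose first that both eigenvalues have real part $\frac12$. Then $z$ is an
isolated zero in $\Delta$, so $K$ is a compact leaf. There are no resonances,
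and we can choose coordinates in which $X$ is linear. A holonomy germ $h$ of
$K$ commutes with the flow, so $h(x)=e^{sA}h(e^{-sA}x)\to Dh(0)x$ as
$s\to\infty$. Thus the holonomy group is a subgroup of $SL_2(\R)$ commuting
with $A$. If the eigenvalues of $A$ are not real, this group is conjugate into
$SO(2)$. If they are real, any $h$ with real eigenvalues shares an eigenvector
with $A$. Then $h^2$ preserves the corresponding ray, which is an orbit of
$X$. So $h^2=\id$ by~$(*)$, and $h=\pm\id$. A subgroup of $SL_2(\R)$ whose
non-central elements are all elliptic is again conjugate into $SO(2)$. Hence
$K\subset\RR$, a contradiction.

It remains to consider $A=\operatorname{diag}(\lambda,1-\lambda)$ with
$\lambda>\frac12$. Through each $z\in K$ there is a local strong unstable
curve $W(z)$, tangent to the $\lambda$-eigenspace and depending continuously
on $z$ in the $C^1$ topology~\cite{HPS}. Its two branches are orbits of $X$.
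Its germ is unique, and so it is preserved by the holonomy of $\GG$. Near $z$
the set $S\cap\Delta$ lies on the smooth curve $C$ on which the first
component of $X$ vanishes, and $C$ is transverse to $W(z)$. By minimality, $K$
is a compact leaf, or is transversely a Cantor set, or is a closed smooth
hypersurface.

\emph{Let $K$ be a compact leaf.} If a holonomy map $h$ preserves both
branches of $W(z)$, then by~$(*)$ it fixes them pointwise. Again by~$(*)$, its
fixed set is open and closed in the complement of $C$. Each side of $C$
contains a branch, so $h=\id$. The holonomy group thus has order at most two,
and $K\subset\RR$, a contradiction.

\emph{Let $K$ be transversely a Cantor set.} Fix a metric on $M$. For small
$\delta>0$ each branch of each $W(z)$ crosses $P=\{|X|=\delta\}$ once, and
$X(|X|^2)>0$ at the crossing point. These points form a compact double cover
$\tilde K$ of $K$. Near $\tilde K$ the set $P$ is a hypersurface transverse to
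$X$, and $\tilde K$ is saturated for the induced foliation $\HH|_P$, whose
leaves in $\tilde K$ cover those in $K$. A minimal subset of $\tilde K$ is
nowhere dense in $P$ and projects onto $K$, so it is exceptional. By
Sacksteder's theorem some branch lies in a leaf of $\HH$ with non-trivial
holonomy. This leaf accumulates on $S$, so it is not closed, contradicting
Step~3.

\emph{Let $K$ be a hypersurface.} Then $\lambda=1$. A vector field vanishing
on a submanifold, with the identity as its normal linearization, is the Euler
field of a tubular neighbourhood~\cite{BLM}. Let $\tilde K$ be the boundary of
a small tube for $X$. It is a double cover of $K$, and
$$
\pi\colon\tilde K\times(-1,1)\to M\ ,\qquad \pi(k,r)=rk
$$
is a double cover of the open tube. From $\alpha(X)=0$ and
$L_X\alpha=\alpha$ we get $\pi^*\alpha=r\alpha'$, where
$\alpha'=\alpha|_{\tilde K}$. At $r=0$ we have
$\pi^*d\alpha=dr\wedge\alpha'$, so $\alpha'$ defines the lift of $\GG|_K$. The
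set $Z\cap\tilde K$ is closed, nowhere dense, and saturated for
$\Ker(\alpha')$. Its image in the minimal set $K$ has the same properties, and
is therefore empty. Thus $\tilde K\subset U$, and $\theta'=e^\tau\alpha'$ is a
closed form on $\tilde K$. With $F(k,r)=re^{-\tau(k)}$ we have
$\pi^*d\alpha=dF\wedge\theta'$, so $dF$ and $\theta'$ are independent basic
forms. Summing $\kappa(F)(dF^2+\theta'^2)$ over the two sheets of $\pi$, for a
suitable cut-off function $\kappa$, shows that $K\subset\RR$. This last
contradiction completes the proof.
\end{proof}

We can now state the stability theorem in geometric terms.

\begin{theorem}\label{t:four}
Let $(\omega_t,\eta_t)$ be a smooth family of symplectic pairs on a closed
four-manifold, with fixed foliations $\GG$ and $\FF$. If the basic classes are
constant, in particular if the family is trivial, then:
\begin{enumerate}
\item $\omega_t=\omega_0$ on $M\setminus\RR(\GG)$ and $\eta_t=\eta_0$ on
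$M\setminus\RR(\FF)$;
\item the integrals $\int_V\omega_t\wedge\eta_0$ and
$\int_W\omega_0\wedge\eta_t$ are constant for all components $V$ of $\RR(\GG)$
and $W$ of $\RR(\FF)$.
\end{enumerate}
Conversely, the family is trivial if {\rm(2)} holds and the equalities in
{\rm(1)} hold on fixed neighbourhoods of the two sets. This converse is false
without the neighbourhoods.
\end{theorem}
\begin{proof}
Let $\omega_t-\omega_0=d\alpha$ with $\alpha$ basic. Then (1) is
Proposition~\ref{p:rigid}. The flow of the projectable vector field $Y$ with
$i_Y\omega_0=\alpha$ preserves $\RR(\GG)$, and hence each component $V$. Thus
$$
\int_Vd\alpha\wedge\eta_0=\int_VL_Y(\omega_0\wedge\eta_0)=0\ ,
$$
which is (2). The argument for $\eta_t$ is symmetric.

For the converse, let $C\subset\RR(\GG)$ be a compact set containing the
supports of all $\dot\omega_t$. Let $B$ be the space of basic two-forms
$\sigma$ supported in $C$ with $\int_V\sigma\wedge\eta_0=0$ for all $V$. It is
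closed, it contains $\dot\omega_t$, and it lies in $d\Omega^1_b(\GG)$ by
Lemma~\ref{l:double}. Lemma~\ref{l:lift} gives a smooth family of basic
primitives of $\dot\omega_t$, and likewise of $\dot\eta_t$. So the family is
trivial by Theorem~\ref{t:moving}. Finally, the family of
Theorem~\ref{t:counter} with $p=q=1$ has constant basic classes, so it
satisfies (1) and (2), but it is not trivial.
\end{proof}

\begin{example}
In the example of Ghys used in~\cite{BGK}, the holonomy of $\GG$ is generated
by a non-trivial unipotent automorphism of $\T^2$. The derivatives of its
iterates are unbounded at every point, so $\RR(\GG)=\emptyset$. Hence no
family with these foliations and with non-constant $\omega_t$ is trivial.
\end{example}

Finally, we determine when two numbers suffice to decide stability.

\begin{theorem}\label{t:volume}
For a symplectic pair $(\omega,\eta)$ on a closed four-manifold the following
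are equivalent:
\begin{itemize}
\item[(i)] Every smooth family starting at $(\omega,\eta)$, with fixed
foliations and with constant integrals $\int_M\omega_t\wedge\eta$ and
$\int_M\omega\wedge\eta_t$, is trivial.
\item[(ii)] The groups $H^2_b(\FF)$ and $H^2_b(\GG)$ are one-dimensional.
\item[(iii)] Each of $\FF$ and $\GG$ is Riemannian or has only constant basic
functions.
\end{itemize}
In this case constancy of the de Rham classes implies triviality for all
families with these foliations.
\end{theorem}
\begin{proof}
Every basic two-form is closed and has the form $f\omega$ with $f$ basic. So
$H^2_b(\GG)$ is one-dimensional if and only if $f\omega\in d\Omega^1_b(\GG)$
for every basic $f$ of mean zero with respect to $\omega\wedge\eta$. Applying
(i) to the families $((1+t\eps f)\omega,\eta)$ with small $\eps$, and to the
symmetric ones, gives (ii). Conversely (ii) implies (i), and the last
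assertion, by Example~\ref{ex:Riem} and Theorem~\ref{t:fixed}.

If $\GG$ has only constant basic functions, then $H^2_b(\GG)$ is spanned by
$[\omega]$. If it is Riemannian, the same holds by Example~\ref{ex:Riem}. So
(iii) implies (ii). Now assume (ii), and let $u$ be a non-constant basic
function for $\GG$. Given $x\in M$, let $f$ be the function $(u-u(x))^2$ minus
its mean. Then $f\omega\in d\Omega^1_b(\GG)$ and $f(x)\ne0$, so
$x\in\RR(\GG)$ by Proposition~\ref{p:rigid}. Thus $\GG$ is Riemannian. The
same argument applies to $\FF$.
\end{proof}

\end{document}
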